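# A leading-term proof of the fundamental theorem of symmetric functions in superspace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Desrosiers, Lapointe and Mathieu proved that the elementary symmetric functions in superspace are unitriangular in the monomial basis, and hence form a basis over ℤ. We prove this from the definitions: each generator has a single highest term, and these terms are the columns of the conjugate diagram. The proof works in any number of variables and does not assume the classical case. In a separate section we show that the transition coefficients are nonnegative, as those authors surmised.

## 1. The theorem

Fix $N\in\{1,2,\dots,\infty\}$. We work with integer polynomials in commuting variables $x_i$ and anticommuting variables $\theta_i$, $1\le i\le N$. Thus $\theta_i\theta_j=-\theta_j\theta_i$, $\theta_i^2=0$ and $x_i\theta_j=\theta_jx_i$. For $N=\infty$ we allow infinite sums of bounded degree.

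A *monomial* is a product $x^\alpha\theta_{j_1}\cdots\theta_{j_m}$ with $j_1<\dots<j_m$. Its bidegree is $(n|m)$, where $n=\sum\alpha_i$. Let $\mathcal A_N$ be the ring of polynomials fixed by all simultaneous permutations of the $x_i$ and the $\theta_i$. Writing $x_J=\prod_{j\in J}x_j$, put
$$
e_r=\sum_{|J|=r}x_J,\qquad \tilde e_r=\sum_{|J|=r}\ \sum_{i\notin J}x_J\,\theta_i .
$$

A *superpartition* of $(n|m)$ is a sequence of integers
$$
\Lambda=(\Lambda_1>\dots>\Lambda_m\ge0\,;\ \Lambda_{m+1}\ge\dots\ge\Lambda_\ell>0)
$$
with sum $n$. Its diagram has a row of $\Lambda_i$ boxes for each $i$, followed by a circle if $i\le m$. The rows are sorted by decreasing length, a circle counting as half a box. These diagrams are exactly the Young diagrams in which some corner cells are circles. Transposing one therefore gives another, that of the *conjugate* $\Lambda'$.

Let $\Lambda^*$ list the row lengths counting boxes only, and $\Lambda^\circledast$ the row lengths counting all cells. These two partitions determine $\Lambda$. Following [3], order the superpartitions of $(n|m)$ by
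$$
\Omega\preceq\Gamma\iff \Omega^*\le\Gamma^*\ \text{ and }\ \Omega^\circledast\le\Gamma^\circledast .
$$
Here $\le$ is dominance of partitions, that is, comparison of all partial sums.

For $\ell\le N$, let $m_\Lambda$ be the sum of the distinct images of $\theta_1\cdots\theta_m\,x_1^{\Lambda_1}\cdots x_\ell^{\Lambda_\ell}$ under permutations. Finally put
$$
E_\Lambda=\tilde e_{\Lambda_m}\cdots\tilde e_{\Lambda_1}\,e_{\Lambda_{m+1}}\cdots e_{\Lambda_\ell}.
$$
In the notation of [1] this is $\overleftarrow{e_\Lambda}=(-1)^{m(m-1)/2}e_\Lambda$.

**Theorem.** *If $\Lambda$ has at most $N$ columns, then*
$$
E_\Lambda=m_{\Lambda'}+\sum_{\Omega\prec\Lambda'}c_{\Lambda\Omega}\,m_\Omega,\qquad c_{\Lambda\Omega}\in\mathbb Z, \tag{1}
$$
*where $\Omega$ has at most $N$ rows. These $E_\Lambda$ form a $\mathbb Z$-basis of $\mathcal A_N$, bidegree by bidegree. Equivalently,*
$$
\mathcal A_N=\mathbb Z[e_1,\dots,e_N]\otimes\textstyle\bigwedge_{\mathbb Z}(\tilde e_0,\dots,\tilde e_{N-1}). \tag{2}
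$$

This contains Theorem 21 of [1] and the "fundamental theorem" stated after it. It is the result on which the involution, the complete and power-sum bases, and the scalar product of [1] are built. In [1] the sum in (1) runs over $\Omega<\Lambda'$ in a Bruhat order. The relation $\Omega\prec\Lambda'$ implies that one, as we check directly in Section 4.

## 2. Earlier proofs and what is new

The simplest proof of the full theorem that I know in the literature is the original one [1]. The survey [4] and the recent paper [5] refer to [1] for the result. That proof has three parts.

1. It encodes the terms of $E_\Lambda$ as fillings of a diagram and gives each filling a sign, obtaining a signed formula for every coefficient.
2. It shows that exactly one filling contributes to $m_{\Lambda'}$.
3. It splits the Bruhat order into two cases, using a characterization proved earlier in that paper. In each case it converts the fillings to ordinary ones and invokes the classical triangularity theorem.

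Other routes give less or need more.

- Since $\tilde e_{r-1}=de_r$ when $\theta_i=dx_i$, Solomon's theorem on invariant differential forms [6] gives (2) over a field of characteristic zero. Wallach [7] gives an inductive proof over $\mathbb R$ and remarks that the statement is probably true over $\mathbb Z$. Neither result gives (1) or integrality.
- Triangularity for the sharper order $\preceq$ follows from the theory of Jack superpolynomials [2, 3], of which the $E_\Lambda$ are limits. That theory builds on [1].

**The new contribution is the proof in Section 3.** It examines one generator at a time and never analyses the coefficients of a product. This removes the signed fillings, the case distinction and both appeals to the classical theorem, which comes out as the case $m=0$. One inequality gives the leading coefficient and the triangularity together, for the sharper order and for every $N$. No outside result is used.

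The model is the leading-term proof of the classical theorem, due to Waring and Gauss, combined with the counting in the easy half of the Gale–Ryser theorem. The point in superspace is to count twice, once without the $\theta_i$ and once with them.

Section 5, which is not needed for the Theorem, proves the surmise in [1] that $c_{\Lambda\Omega}\ge0$. I have not seen its formula stated elsewhere.

## 3. Proof of the Theorem

In the diagram of $\Omega$, write $x_i$ in each box of row $i$ and $\theta_i$ in its circle, if it has one. Let $z_\Omega$ be the product of all entries, taken from top to bottom. Sorting the rows keeps the circled rows in their original order, so $z_\Omega$ is a term of $m_\Omega$, with sign $+$.

**Step 1: the monomial basis.** Suppose a monomial contains $\theta_i$ and $\theta_j$, with $i\ne j$, and has equal powers of $x_i$ and $x_j$. The transposition $(i\,j)$ negates it, so it occurs in no $f\in\mathcal A_N$. By sorting the indices, every other monomial is, up to sign, an image of exactly one $z_\Omega$. No permutation negates $z_\Omega$, because its circled rows have distinct lengths. Hence the $m_\Omega$ with at most $N$ rows form a $\mathbb Z$-basis of $\mathcal A_N$, and the coefficient of $m_\Omega$ in $f$ is the coefficient of $z_\Omega$.

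**Step 2: the highest term of a generator.** For a monomial $u$ and $k\ge1$, let

- $a_k(u)$ be its degree in $x_1,\dots,x_k$;
- $b_k(u)$ be its total degree in $x_1,\dots,x_k,\theta_1,\dots,\theta_k$.

Call the list of all these numbers the *weight* of $\pm u$, and compare weights entry by entry. Weights add in nonzero products. The weight of $z_\Omega$ consists of the partial sums of $\Omega^*$ and $\Omega^\circledast$. So, in a given bidegree, $\Omega\prec\Gamma$ says exactly that $z_\Omega$ has strictly smaller weight than $z_\Gamma$.

A term $x_J\theta_i$ of $\tilde e_r$ has $r$ distinct $x$-indices and $r+1$ distinct indices in all. Therefore
$$
a_k\le\min(k,r),\qquad b_k\le\min(k,r+1).
$$
Equality holds for all $k$ exactly when $J=\{1,\dots,r\}$ and $i=r+1$. So $\tilde e_r$ has the *highest term* $x_1\cdots x_r\,\theta_{r+1}$, and all its other terms have strictly smaller weight. Likewise a term of $e_r$ has $a_k=b_k\le\min(k,r)$, and the highest term is $x_1\cdots x_r$.

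**Step 3: multiply.** The highest terms of the factors of $E_\Lambda$ are precisely the columns of the filled diagram of $\Lambda'$. Their anticommuting variables occur as $\theta_{\Lambda_m+1}\cdots\theta_{\Lambda_1+1}$, with strictly increasing indices. So their product is $+z_{\Lambda'}$. Any other choice of one term from each factor has product zero or has strictly smaller weight. By Steps 1 and 2, this proves (1).

Conjugation matches the superpartitions having at most $N$ columns with those having at most $N$ rows. So in each bidegree (1) is a finite unitriangular integer matrix, and the $E_\Lambda$ form a basis. Finally, $\Lambda$ has at most $N$ columns exactly when all factors of $E_\Lambda$ lie among $e_1,\dots,e_N,\tilde e_0,\dots,\tilde e_{N-1}$. The $e_r$ are central, and the $\tilde e_r$ anticommute and square to zero, so the basis statement is (2). ∎

**Example.** For $\Lambda=(3,0;2)$ we have $E_\Lambda=\tilde e_0\tilde e_3e_2$ and $\Lambda'=(2,0;2,1)$. The filled diagram of $\Lambda'$ and the product of the highest terms are
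$$
\begin{matrix}x_1&x_1&\theta_1\\ x_2&x_2&\\ x_3&&\\ \theta_4&&\end{matrix}
\qquad\qquad
(\theta_1)\,(x_1x_2x_3\theta_4)\,(x_1x_2)=z_{\Lambda'} .
$$

**Remark.** The same proof works over any commutative ring in which $2$ is not a zero divisor. That hypothesis is used only in Step 1.

## 4. Comparison with the Bruhat order

The order of [1] is described in its Corollary 7 as follows: $\Omega\le\Gamma$ if $\Omega^*<\Gamma^*$, or if $\Omega^*=\Gamma^*$ and $\Omega^\circledast\le\Gamma^\circledast$. In this form it is plainly implied by $\Omega\preceq\Gamma$. To avoid relying on that corollary, we also check the implication against the original Definition 3 of [1].

Regard $\Omega$ as a composition, by replacing its semicolon with a comma and padding with zeros. Let $w_\Omega$ be the shortest permutation rearranging $\Omega^*$ into $\Omega$. By definition, $\Omega\le\Gamma$ if $\Omega^*<\Gamma^*$, or if $\Omega^*=\Gamma^*$ and a reduced word for $w_\Gamma$ is a subword of one for $w_\Omega$.

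Suppose that $\Omega\preceq\Gamma$. We may assume $\Omega^*=\Gamma^*$. Let the circles of $\Gamma$ lie in rows $p_1<\dots<p_m$, and those of $\Omega$ in rows $q_1<\dots<q_m$. For every $k$, the first $k$ rows of $\Gamma$ contain at least as many circles as those of $\Omega$. Hence $p_i\le q_i$.

To obtain $\Omega$ from $\Omega^*$, slide the circled entries in turn to positions $1,\dots,m$. With $s_j=(j\ \ j{+}1)$, this is the word
$$
B_m\cdots B_1,\qquad B_i=s_is_{i+1}\cdots s_{q_i-1}.
$$
Each swap moves an entry left past a strictly larger one. It therefore adds one to the number of pairs of entries standing in strictly increasing order. No adjacent swap can add more, so the word is as short as possible and is a reduced word for $w_\Omega$. Since $p_i\le q_i$, the corresponding word for $w_\Gamma$ is obtained by shortening each block. Thus $\Omega\le\Gamma$. ∎

## 5. A complement: the coefficients are nonnegative

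Take $N=\infty$; the finite case follows by setting variables to zero. For superpartitions $\Lambda,\Omega$ of $(n|m)$, let $c_{\Lambda\Omega}$ be the coefficient of $m_\Omega$ in $E_\Lambda$. With $\delta=(m-1,\dots,1,0)$, write
$$
\Lambda=(\lambda+\delta;\mu),\qquad \Omega=(\kappa+\delta;\nu),
$$
where $\lambda,\mu,\kappa,\nu$ are partitions. Let $K_{\rho,\alpha}$ be the number of semistandard tableaux of shape $\rho$ and content $\alpha$. It is $0$ if $\alpha$ has a negative entry.

**Proposition.** *We have*
$$
c_{\Lambda\Omega}=\sum_A K_{\lambda',\,\nu-\operatorname{row}A}\;K_{\kappa',\,\mu-\operatorname{col}A}.
$$
*Here $A$ runs over the $0$–$1$ matrices with $\ell(\nu)$ rows and $\ell(\mu)$ columns, and $\operatorname{row}A$, $\operatorname{col}A$ are its vectors of row and column sums. In particular $c_{\Lambda\Omega}=c_{\Omega\Lambda}\ge0$.*

Put $X=(x_1,\dots,x_m)$, $Y=(y_1,y_2,\dots)=(x_{m+1},x_{m+2},\dots)$ and $\Delta=\prod_{i<j\le m}(x_i-x_j)$. We use these standard facts about Schur functions [9, Ch. I, §§3, 5, 6]:

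- **(a)** $s_{\lambda'}=\det(e_{\lambda_i-i+k})_{i,k\le m}$ if $\ell(\lambda)\le m$, where $e_r=0$ for $r<0$.
- **(b)** The coefficient of $Y^\beta$ in $s_{\lambda'}(Y)$ is $K_{\lambda',\beta}$.
- **(c)** The coefficient of $X^{\kappa+\delta}$ in $\Delta\,e_\alpha(X)$ is $K_{\kappa',\alpha}$, where $e_\alpha=\prod_j e_{\alpha_j}$. This is the bialternant formula combined with $e_\alpha=\sum_\rho K_{\rho',\alpha}s_\rho$.

The device of extracting the coefficient of $\theta_1\cdots\theta_m$ and factoring out $\Delta$ is taken from Blondeau-Fournier, Lapointe and Mathieu [8]. For large $m$, formula (3) below corresponds to the case $q=1$ of their factorization of double Macdonald polynomials.

*Proof.* For $j\le m$, the coefficient of $\theta_j$ in $\tilde e_{\Lambda_i}$ is
$$
e_{\Lambda_i}(X\setminus x_j,\,Y)=\sum_{k=1}^m e_{\lambda_i-i+k}(Y)\,e_{m-k}(X\setminus x_j).
$$
The coefficient of $\theta_1\cdots\theta_m$ in $\tilde e_{\Lambda_1}\cdots\tilde e_{\Lambda_m}$ is the determinant of this $m\times m$ matrix. By (a) it equals $s_{\lambda'}(Y)\det\big(e_{m-k}(X\setminus x_j)\big)$. The last determinant is alternating in $X$ of degree $\binom m2$, so it is a constant multiple of $\Delta$. Hence the coefficient of $\theta_1\cdots\theta_m$ in $E_\Lambda$ is
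$$
\Delta\; s_{\lambda'}(Y)\;e_\mu(X,Y) \tag{3}
$$
times a constant depending only on $m$. Applying (1) to the self-conjugate superpartition $(\delta;\emptyset)$ shows that the constant is $1$.

Thus $c_{\Lambda\Omega}$ is the coefficient of $X^{\kappa+\delta}Y^\nu$ in (3). To compute it we may set $y_i=0$ for $i>\ell(\nu)$. Expand each factor as $e_{\mu_j}(X,Y)=\sum_I y_I\,e_{\mu_j-|I|}(X)$, and record the chosen sets $I$ as the columns of a matrix $A$. This gives
$$
e_\mu(X,Y)=\sum_A Y^{\operatorname{row}A}\,e_{\mu-\operatorname{col}A}(X).
$$
Substituting into (3) and applying (b) and (c) proves the formula. Transposing $A$ gives the symmetry. ∎
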